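# The exact range of Besov well-posedness for the multi-component Camassa–Holm system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable $2N$-component Camassa–Holm system of Xia and Qiao contains an arbitrary function $H$. For polynomial $H$, Zhang and Yin proved local existence and uniqueness for momenta in $B^s_{p,r}(\mathbb R)$ with $s>\max\{1/p,1-1/p\}$. We determine the exact range for every polynomial $H$, including all endpoints. If $H$ depends on derivatives, the range is $s>1/p$, or $s=1/p$ and $r=1$. Otherwise it is $s>\max\{1/p-1,-1/2\}$, or $s=-1/2$, $p>2$ and $r\le2$. Outside these ranges, arbitrarily small smooth data produce blow-up or norm inflation in arbitrarily short time. We also obtain norm inflation for the Fokas–Olver–Rosenau–Qiao equation with $u\in H^\sigma$, $3/2\le\sigma\le5/2$, which answers a question of Geba.

## 1. Introduction

Let $u,v$ take values in $\mathbb R^N$, and put
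$$m=u-u_{xx},\qquad n=v-v_{xx},\qquad a=u-u_x,\qquad b=v+v_x.$$
The system of Xia and Qiao [14] is
$$
\begin{aligned}
m_t&=(Hm)_x+Hm+(N+1)^{-2}\big[(m\cdot b)a+(a\cdot b)m\big],\\
n_t&=(Hn)_x-Hn-(N+1)^{-2}\big[(n\cdot a)b+(a\cdot b)n\big],
\end{aligned}\tag{1}
$$
where $x\in\mathbb R$ and $H$ is a function of $u,v,u_x,v_x$. With $M=(m,n)$ and $U=(u,v)$, it has the form
$$
M_t=(H(W)M)_x+K(W)M,\qquad M=U-U_{xx},\quad W=(U,V),\quad V=U_x. \tag{2}
$$
In (2) we allow any smooth $H:\mathbb R^{2d}\to\mathbb R$ and $K:\mathbb R^{2d}\to\mathbb R^{d\times d}$. We write $H_U,H_V$ for the partial gradients. The Fokas–Olver–Rosenau–Qiao (FORQ) equation is the case $d=1$, $H=V^2-U^2$, $K=0$.

### Previous results

Regularity exponents refer to $M$ unless stated otherwise.

- **General polynomial $H$.** Zhang and Yin [16] proved existence and uniqueness for (1) in $B^s_{p,r}$ when $s>\max\{1/p,1-1/p\}$. They also showed that a finite lifespan $T^*$ forces $\int_0^{T^*}\|M\|_\infty^{\max\{\deg H,2\}}dt=\infty$.
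- **Particular systems.** For the Song–Qu–Qiao system ($N=1$, $H=-ab/2$), Karlsen and Rybalko proved well-posedness in $H^s$, $s>1/2$ [12], and in $C^k\cap W^{k,1}$ [13]. See [2] for an $n$-component system in a critical Besov space.
- **FORQ.** The equation is well-posed in $H^s$, $s>1/2$, and in $B^{1/2}_{2,1}$ [3, 10]; see also [11]. Uniqueness fails in $H^s$ for $s<-1/2$ [9]. Geba [5] recently proved norm inflation at the origin in $H^{1/2}$, and asked what happens for $-1/2\le s<1/2$.
- **Scalar Camassa–Holm.** The equation is well-posed for $u\in B^{1+1/p}_{p,1}$, $p<\infty$ [15]. It is ill-posed for $u\in B^{1+1/p}_{p,r}$, $r>1$ [7], and for $u\in B^1_{\infty,1}$ [6].

For the full system (1), I know of no earlier well-posedness result in a Besov space with $s<1/p$, and of no ill-posedness result for general $H$.

### New results

Throughout, $1\le p,r\le\infty$, $X=B^s_{p,r}(\mathbb R)$ and $Y=B^{s+1}_{p,r}(\mathbb R)$. Define two sets of triples $(s,p,r)$:
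$$
\begin{aligned}
\mathcal I_1&=\{s>\tfrac1p\}\cup\{s=\tfrac1p,\ r=1\},\\
\mathcal I_0&=\{s>\max(\tfrac1p-1,-\tfrac12)\}\cup\{s=-\tfrac12,\ p>2,\ r\le2\}.
\end{aligned}
$$
Then $\mathcal I_1\subset\mathcal I_0$, and $X\subset L^\infty$ for triples in $\mathcal I_1$.

A *solution in a space $\mathcal X$* on $[0,T]$ is a bounded map $M:[0,T]\to\mathcal X$ that is continuous into $\mathcal S'$ and satisfies (2) in distributions. For triples in $\mathcal I_0$, the products in (2) are defined by Lemma 1 below.

**Theorem 1 (well-posedness).** Let $H$ and $K$ be smooth.

**(a)** Every $M_0\in L^\infty$ has a unique maximal solution of (2) in $L^\infty$, defined on an interval $[0,T^*)$. If $M_0\in C_c^\infty$, this solution is smooth and compactly supported in $x$. If $T^*<\infty$, then
$$\int_0^{T^*}\Big(\|(\partial_xH(W))_+\|_\infty+\|K(W)\|_\infty\Big)dt=\infty. \tag{3}$$

**(b)** Suppose that $(s,p,r)\in\mathcal I_1$, or that $H_V\equiv0$ and $(s,p,r)\in\mathcal I_0$. For every $R>0$ there are $T,C>0$ with the following properties.

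- Each $M_0$ with $\|M_0\|_X\le R$ has a unique solution in $X$ on $[0,T]$, and $\|M(t)\|_X\le C\|M_0\|_X$.
- If also $M_0\in L^\infty$, then $T^*>T$ and this is the solution in (a).
- If $r<\infty$, the solution map is continuous from this ball to $C([0,T];X)\cap C^1([0,T];B^{s-1}_{p,r})$.

**(c)** If $(s,p,r)\in\mathcal I_1$ and $M_0\in X$, the solution in $X$ extends to all of $[0,T^*)$.

Let $\delta$ be the Dirac mass. Recall that $\delta\notin X$ exactly when $s>1/p-1$, or $s=1/p-1$ and $r<\infty$.

**Theorem 2 (sharpness when $H$ depends on derivatives).** In (2), let $H$ be a polynomial with $H_V\not\equiv0$, and let $(s,p,r)\notin\mathcal I_1$. For every $\bar M_0\in C_c^\infty$ and $\varepsilon>0$ there is $M_0\in C_c^\infty$ with
$$\|M_0-\bar M_0\|_X<\varepsilon,\qquad T^*<\varepsilon,$$
such that, as $t\uparrow T^*$, $M(t)$ converges in $\mathcal S'$ to a finite measure with a nonzero atom. If $\delta\notin X$, then $\|M(t)\|_X\to\infty$ as $t\uparrow T^*$.

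**Theorem 3 (sharpness when it does not).** In (1), let $H=H(u,v)$ be smooth, and let $(s,p,r)\notin\mathcal I_0$. For every $\varepsilon>0$ there are $M_0\in C_c^\infty$ and $t<\min(\varepsilon,T^*)$ with
$$\|M_0\|_X<\varepsilon,\qquad \|M(t)\|_X>1/\varepsilon.$$

These theorems immediately give a classification.

**Corollary 4.** For (1), with any $N$ and any polynomial $H$, the following are equivalent.

1. There is $\varepsilon>0$ such that every $M_0\in C_c^\infty$ with $\|M_0\|_X<\varepsilon$ satisfies $T^*>\varepsilon$ and $\sup_{t\le\varepsilon}\|M(t)\|_X\le1/\varepsilon$.
2. Either $(s,p,r)\in\mathcal I_1$, or $H_V\equiv0$ and $(s,p,r)\in\mathcal I_0$.

When they hold, so do all the conclusions of Theorem 1(b).

Theorem 2 and the density of $C_c^\infty$ in $H^s$ answer Geba's question.

**Corollary 5.** Let $3/2\le\sigma\le5/2$ and $\varepsilon>0$. For the FORQ equation, the data $u_0\in H^\infty$ with $T^*<\varepsilon$ and $\lim_{t\uparrow T^*}\|u(t)\|_{H^\sigma}=\infty$ are dense in $H^\sigma(\mathbb R)$.

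Compared with [16], Theorem 1 removes the condition $s>1-1/p$, adds continuous dependence, and reaches every critical space $B^{1/p}_{p,1}$. This includes $p=\infty$, where the corresponding critical result for Camassa–Holm is false. When $H=H(u,v)$ it gains at least one full derivative: in Sobolev spaces, $s>1/2$ becomes $s>-1/2$. Criterion (3) implies the criterion of [16].

When $H_V\not\equiv0$ and $\delta\in X$, we prove that the smooth lifespan collapses, but we do not prove norm inflation. A theory of weak solutions continued past blow-up is not excluded in that range.

**Methods and credit.** We use Lagrangian coordinates, as in [4, 13, 15], in a form that makes sense for distributional momenta and for non-invertible flows. Peakon formation by collapse of characteristics was shown for certain FORQ data by Gao and Liu [4]. Here we prescribe the collapse and solve backward in time, using logarithmic bumps similar to those in [5, 7]. Section 6 removes $H$ by a gauge transformation, in the spirit of Hay, Hone, Novikov and Wang [8]. It then uses small fast loops with large total area, a device familiar from rough path theory.

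## 2. Products and compositions

Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, and let $S_j=\sum_{i<j}\Delta_i$. We use Bernstein's inequalities, the Besov embeddings, the Fatou property, and the following standard facts [1, Chapter 2].

- In Bony's decomposition $fg=T_fg+T_gf+R(f,g)$, the paraproduct maps $L^\infty\times X$ and $B^{-1}_{\infty,\infty}\times Y$ to $X$. The remainder maps $B^{s_1}_{p_1,\infty}\times B^{s_2}_{p_2,r}$ to $B^{s_1+s_2}_{p_3,r}$ if $s_1+s_2>0$ and $1/p_3=1/p_1+1/p_2\le1$.
- If $s+1>1/p$, then $Y$ embeds in a Hölder space and $\|fg\|_Y\lesssim\|f\|_\infty\|g\|_Y+\|f\|_Y\|g\|_\infty$. For smooth $F$, the map $f\mapsto F(f)-F(0)$ is Lipschitz on bounded subsets of $Y$, and $\|F(f)-F(0)\|_Y\le C(\|f\|_\infty)\|f\|_Y$.

We also use the Gagliardo–Nirenberg–Moser inequality
$$\Big\|\prod_i\partial^{k_i}g_i\Big\|_p\lesssim\sum_i\|\partial^kg_i\|_p\prod_{j\ne i}\|g_j\|_\infty,\qquad k=\sum_ik_i, \tag{4}$$
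and the following observation.

**(A)** *If $\delta\notin X$, no finite measure with a nonzero atom belongs to $X$.*

Indeed, in this case $2^{-j}\|\Delta_jf\|_\infty\to0$ for every $f\in X$, by Bernstein's inequality. For a finite measure $\nu$, dominated convergence gives $2^{-j}\Delta_j\nu(x_0)\to c\,\nu(\{x_0\})$ with $c\ne0$.

**Lemma 1.** Let $(s,p,r)\in\mathcal I_0$. Then $X\subset B^{-1/2}_{q,2}$ for some $q\in(2,\infty]$, and
$$\|fg\|_X\lesssim\|f\|_Y\|g\|_X,\qquad \|fg\|_X\lesssim\|f\|_\infty\|g\|_X+\|f\|_Y\|g\|_\infty. \tag{5}$$

*Proof.* For the embedding, take $q=p$ if $p>2$, and take $q$ slightly larger than $2$ otherwise.

Since $Y\subset L^\infty$ and $X\subset B^{-1}_{\infty,\infty}$, both paraproducts satisfy the first bound. For the remainder there are three cases.

- If $p\ge2$ and $s>-1/2$, it is bounded in $B^{2s+1}_{p/2,r}\subset B^{2s+1-1/p}_{p,r}\subset X$.
- If $p<2$, use $Y\subset B^{s+2-2/p}_{p',r}$. The remainder is bounded in $B^{2s+2-2/p}_{1,r}\subset B^{2s+1-1/p}_{p,r}\subset X$.
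- If $s=-1/2$, $p>2$ and $r\le2$, Cauchy–Schwarz gives $\sum_{|i-j|\le1}\|\Delta_if\,\Delta_jg\|_{p/2}\lesssim\|f\|_Y\|g\|_X$. Moreover $L^{p/2}\subset B^{-1/p}_{p,\infty}\subset X$.

For the second bound, use $\|T_gf+R(f,g)\|_Y\lesssim\|f\|_Y\|g\|_\infty$. ∎

Since $S_jf\to f$ in $B^{\pm1/2}_{q,2}$, associativity, the Leibniz rule and the chain rule hold for these products by approximation.

Fix $\varepsilon_0\in(0,\frac12)$ such that $\|g\|_\infty\le\varepsilon_0$ implies $\|S_jg\|_\infty\le\frac12$ for all $j$. The next proof combines Meyer's telescoping method with a frequency-envelope argument.

**Lemma 2.** Let $\sigma>1/p$ and $\theta\in\{0,1\}$. Let $y=\mathrm{id}+\zeta$ with $\|\zeta'\|_\infty\le\varepsilon_0$, and let $\|f^{(\theta)}\|_\infty\le L$. Then
$$\|f\circ y^{-1}\|_{B^\sigma_{p,r}}\lesssim\|f\|_{B^\sigma_{p,r}}+L\|\zeta\|_{B^{\sigma+1-\theta}_{p,r}}.$$
If $r<\infty$, the map $(f,\zeta)\mapsto f\circ y^{-1}$ is continuous in these norms on the set of such pairs.

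*Proof.* Put $F=f\circ y^{-1}$, $y_j=\mathrm{id}+S_j\zeta$, $F_j=(S_jf)\circ y_j^{-1}$, and
$$c_j=\|\Delta_jf\|_p+L\,2^{j(1-\theta)}\|\Delta_j\zeta\|_p.$$
Then $\frac12\le y_j'\le\frac32$, $F_{-1}=0$, and $F_j\to F$ uniformly. We have
$$|y_{j+1}^{-1}-y_j^{-1}|\le2|\Delta_j\zeta|\circ y_j^{-1},\qquad \|(S_jf)'\|_\infty\lesssim L\,2^{j(1-\theta)}.$$
Hence $\|F_{j+1}-F_j\|_p\lesssim c_j$.

Fix an integer $k>\sigma+1$. We have $F_l^{(k)}\circ y_l=((y_l')^{-1}\partial)^kS_lf$. This is a sum, with bounded coefficients, of terms
$$(S_lf)^{(i)}\prod_\nu\partial^{i_\nu}S_l\zeta',\qquad i\ge1,\quad i+\sum_\nu i_\nu=k.$$
Apply (4) to $S_lf^{(\theta)}$ and the copies of $S_l\zeta'$, which carry $k-\theta$ derivatives in total. This gives
$$\|F_l^{(k)}\|_p\lesssim\|S_lf^{(k)}\|_p+L\|S_l\zeta^{(k+1-\theta)}\|_p\lesssim\sum_{j<l}2^{jk}c_j.$$
Now $\|\Delta_lF\|_p\lesssim\|F-F_l\|_p+2^{-lk}\|F_l^{(k)}\|_p$. Therefore
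$$2^{l\sigma}\|\Delta_lF\|_p\lesssim\sum_j2^{-\min(\sigma,1)|j-l|}\,2^{j\sigma}c_j, \tag{6}$$
and Young's inequality proves the estimate.

Suppose $r<\infty$ and $(f^i,\zeta^i)\to(f,\zeta)$. The sequences $(2^{j\sigma}c^i_j)_j$ converge in $\ell^r$. By (6), the high-frequency tails of the $F^i$ are uniformly small in $B^\sigma_{p,r}$. It remains to show that $F^i\to F$ in $L^p$. This follows from the uniform bound $\|F^i-F^i_l\|_p\lesssim2^{-l\sigma}$ and from
$$\|F^i_l-F_l\|_p\lesssim\|f^i-f\|_p+\|(S_lf)'\|_\infty\|\zeta^i-\zeta\|_p.\qquad∎$$

## 3. The Lagrangian equation

Let $(\mathcal X,\mathcal Y)$ be either $(L^\infty,W^{1,\infty})$, or $(X,Y)$ with $(s,p,r)\in\mathcal I_0$. When working in the second pair we assume $H(0)=0$. This costs nothing: passing to $M(t,x-H(0)t)$ replaces $H$ by $H-H(0)$ in (2) and leaves $K$ unchanged.

The operators $\Lambda_\pm=(1\pm\partial)^{-1}$ are isomorphisms $\mathcal X\to\mathcal Y$. On functions,
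$$\Lambda_+f(x)=\int_{-\infty}^xe^{z-x}f(z)\,dz,\qquad \Lambda_-f(x)=\int_x^\infty e^{x-z}f(z)\,dz.$$
We have $\Lambda_\pm M=U\mp V$ and $M=U-V_x$. In particular $\|M\|_{\mathcal X}\simeq\|W\|_{\mathcal Y}$.

For scalar $\zeta\in\mathcal Y$ and $\mathbb R^d$-valued $\mu\in\mathcal X$, depending on a label $\xi\in\mathbb R$, define $w=(w_1,w_2)\in\mathcal Y$ by
$$w_1\mp w_2=e^{\mp\zeta}\Lambda_\pm(e^{\pm\zeta}\mu). \tag{7}$$
Consider the ordinary differential equation
$$\zeta_t=-H(w),\qquad \mu_t=K(w)\mu. \tag{L}$$
By Section 2, both $w$ and the vector field of (L) are Lipschitz on bounded subsets of $\mathcal Y\times\mathcal X$. Thus Picard's theorem applies, forward and backward in time.

Write $y=\xi+\zeta$ and $J=y_\xi$. Equation (L) does not require $J>0$. Differentiating (7) gives
$$\partial_\xi w_1=Jw_2,\qquad \partial_\xi w_2=Jw_1-\mu. \tag{8}$$
Hence $Z=(J,\mu)$ satisfies
$$Z_t=\mathcal A(w)Z,\qquad \mathcal A=\begin{pmatrix}h_0&H_V^{\,T}\\0&K\end{pmatrix},\qquad h_0(w)=-H_U(w)\cdot w_2-H_V(w)\cdot w_1. \tag{9}$$

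**Lemma 3.** Let $(\zeta,\mu)$ solve (L) on $[0,T]$. The support of $\mu(t)$ does not depend on $t$. If $Z(t_0)\in W^{k,\infty}$ for some $t_0$ and some integer $k\ge0$, then
$$(\zeta,\mu)\in C^1([0,T];W^{k+1,\infty}\times W^{k,\infty}).$$

*Proof.* We have $Z(t)=\Phi(t)Z(t_0)$, where $\Phi_t=\mathcal A(w)\Phi$ and $\Phi(t_0)=I$. The matrix $\Phi$ is invertible and block triangular, with entries in the Banach algebra $\mathbb R+\mathcal Y\subset L^\infty$. This proves the support statement and the case $k=0$.

If $Z\in C_tW^{k,\infty}$, then (8) gives $w\in C_tW^{k+1,\infty}$, and so $\Phi\in C^1_tW^{k+1,\infty}$. The claim follows by induction. ∎

**Lemma 4.** Suppose that $\mathcal X=L^\infty$, or that $H_V\equiv0$ and $\mathcal X=B^{-1/2}_{q,2}$ with $q>2$.

1. A solution of (L) on $[0,T]$ with $C^{-1}\le J\le C$ yields a solution of (2) in $\mathcal X$ through $W\circ y=w$. If $\mu$ is bounded, then $M\circ y=\mu/J$.
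2. Every solution of (2) in $\mathcal X$ arises in this way from a solution of (L) with data $(0,M(0))$. In particular, it is determined by $M(0)$.

*Proof.* Put $q=\infty$ in the first case.

*Pull-backs.* Let $y=\mathrm{id}+\zeta$ be increasing and bi-Lipschitz, with $\zeta\in\mathcal Y$. Composition with $y^{\pm1}$ is bounded on $L^q$ and $W^{1,q}$. It is therefore bounded on $\mathcal Y$, because $B^{1/2}_{q,2}=(L^q,W^{1,q})_{1/2,2}$.

For $M\in L^q$ set $y^*M=J\,(M\circ y)$. Then, for $f\in\mathcal Y$,
$$(\Lambda_\pm M)\circ y=e^{\mp\zeta}\Lambda_\pm(e^{\pm\zeta}y^*M),\qquad y^*(fM)=(f\circ y)\,y^*M. \tag{10}$$
The first identity is a change of variables, and it shows that $y^*$ is bounded in the norm of $\mathcal X$. By density, $y^*$ extends to an isomorphism of $\mathcal X$ with inverse $(y^{-1})^*$, and (10) remains valid. In particular, $\mu=y^*M$ implies $w=W\circ y$.

*Transforming the equation.* Let $M$ be bounded in $\mathcal X$ and continuous into $\mathcal S'$. Then $W$ is bounded and jointly continuous. Under either hypothesis, $h=H(W)$ is Lipschitz in $x$, uniformly in $t$. Suppose that the maps $y(t)$ are uniformly bi-Lipschitz, that $\zeta$ is bounded in $\mathcal Y$, and that $y_t=-h\circ y$. Put $A=\Lambda_+M$ and $\nu=e^\zeta y^*M$.

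Applying $\Lambda_+$, we see that (2) is equivalent to
$$A_t-hA_x=G,\qquad G=hA+\Lambda_+\big((K(W)-h)M\big).$$
Here $A$ and $G$ are bounded functions, and $hA_x=(hA)_x-h_xA$. The weak formulation may therefore be tested with compactly supported Lipschitz functions. This class is preserved by the bi-Lipschitz map $(t,\xi)\mapsto(t,y)$.

Since $J_t=-(h_x\circ y)J$, the equation in the new variables is
$$(J\,A\circ y)_t=J_t\,A\circ y+J\,G\circ y.$$
As $J$ is Lipschitz in $t$ and bounded below, this is equivalent to $(A\circ y)_t=G\circ y$. Multiply by $e^\zeta$, and use (10) and $e^\zeta A\circ y=\Lambda_+\nu$. We find that (2) is equivalent to
$$\nu_t=(K(w)-H(w))\nu. \tag{11}$$

*Proof of 1.* Set $M=(y^{-1})^*\mu$. It is bounded in $\mathcal X$. It is continuous into $\mathcal S'$ because $W=w\circ y^{-1}$ is bounded and continuous. Equation (L) gives both $y_t=-h\circ y$ and (11).

*Proof of 2.* Let $y$ be the flow of $-h$ with $y(0)=\mathrm{id}$. It is uniformly bi-Lipschitz, and $\zeta=-\int_0^th\circ y$ is Lipschitz in time with values in $\mathcal Y$. By (11), $\nu$ is Lipschitz in time with values in $\mathcal X$. The right sides of the equations for $\zeta$ and $\nu$ are then continuous, so $(\zeta,\nu)$ is $C^1$. Thus $(\zeta,e^{-\zeta}\nu)$ solves (L). ∎

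## 4. Proof of Theorem 1

**(a)** Solve (L) in $W^{1,\infty}\times L^\infty$ with data $(0,M_0)$. The solution exists and satisfies $\|\zeta_\xi\|_\infty\le\varepsilon_0$ for a time depending only on a bound for $\|M_0\|_\infty$. Lemmas 3 and 4 give existence, uniqueness, smoothness and compact support. They also show that $M$ is unbounded if $T^*<\infty$.

From $M\circ y=\mu/J$ and $(\log J)_t=-(\partial_xH(W))\circ y$ we obtain
$$\|M(t)\|_\infty\le\|M_0\|_\infty\exp\int_0^t\Big(\|(\partial_xH(W))_+\|_\infty+\|K(W)\|_\infty\Big)dt'.$$
This proves (3).

**(b)** Solve (L) in $Y\times X$ with data $(0,M_0)$, on an interval $[0,T]$ depending only on $R$. The solution depends on $M_0$ in a Lipschitz way, and $(0,0)$ is an equilibrium. Hence
$$\|w(t)\|_Y\le C_R\|M_0\|_X,\qquad \|\zeta(t)\|_Y\le C_Rt.$$

If $(s,p,r)\in\mathcal I_1$, put $\theta=1$. Then $Y\subset W^{1,\infty}$, so $\|w_\xi\|_\infty\le C_R\|M_0\|_X$ and $\|\zeta_\xi\|_\infty\le C_Rt$.

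Otherwise $H_V\equiv0$, and we put $\theta=0$. By (9),
$$\zeta_\xi=\exp\Big(\int_0^th_0(w)\,dt'\Big)-1,\qquad h_0(0)=0.$$
Thus $\|\zeta_\xi\|_Y\le C_Rt$. So $\zeta$ gains a derivative: it is bounded in $B^{s+2}_{p,r}$, and it depends continuously on $(t,M_0)$ in that space.

In both cases, shrink $T$ so that $\|\zeta_\xi\|_\infty\le\varepsilon_0$. Apply Lemma 4, with $\mathcal X=L^\infty$ if $\theta=1$, and with the space $B^{-1/2}_{q,2}$ of Lemma 1 if $\theta=0$. It gives a solution with $W=w\circ y^{-1}$. This solution is unique in $\mathcal X$, and hence in $X$.

Lemma 2 with $\sigma=s+1$ gives $\|W(t)\|_Y\le C_R\|M_0\|_X$. If $M_0\in L^\infty$, Lemma 3 shows that $M$ is bounded on $[0,T]$, so $T^*>T$.

If $r<\infty$, Lemma 2 also shows that $(t,M_0)\mapsto M(t)\in X$ is jointly continuous. Since $[0,T]$ is compact, the solution map is continuous into $C([0,T];X)$. The assertion about $M_t$ follows from (2) and Lemma 1.

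**(c)** Fix $T'<T^*$. There is $\tau>0$ such that, for every $t_0\le T'$, the solution of (L) with data $(0,M(t_0))$ is bounded in $W^{1,\infty}\times L^\infty$ on $[0,\tau]$ and satisfies $\|\zeta_\xi\|_\infty\le\varepsilon_0$.

Under these bounds, the second estimate in (5) and the product and composition estimates in $Y$ give
$$\|w\|_Y+\|H(w)\|_Y+\|K(w)\mu\|_X\le C(\|\zeta\|_Y+\|\mu\|_X).$$
If $M(t_0)\in X$, Gronwall's inequality therefore extends the $Y\times X$ solution to $[0,\tau]$. By Lemma 2 with $\theta=1$, $M$ is bounded in $X$ on $[t_0,t_0+\tau]$. Finitely many steps reach $T'$. ∎

## 5. Proof of Theorem 2

Assume $H(0)=0$, as we may. Since $(s,p,r)\notin\mathcal I_1$, there is $\rho\in(1,\infty)$ with $X_*:=B^1_{1,\rho}\subset X$. Put $Y_*=B^2_{1,\rho}$. The triple $(1,1,\rho)$ belongs to $\mathcal I_0$, so (L) is well-posed in $Y_*\times X_*$, although $X_*\not\subset L^\infty$.

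**Step 1: small bumps of height one.** Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\{\chi=1\}=[-1,1]$. Set
$$\phi_k(\xi)=\frac1k\sum_{j=k+1}^{2k}\chi(2^j\xi).$$
Then $0\le\phi_k\le1$, $\operatorname{supp}\phi_k\subset[-2^{-k},2^{-k}]$, and $\{\phi_k=1\}=I_k:=[-4^{-k},4^{-k}]$.

Bernstein's inequality gives $2^l\|\Delta_l[\chi(2^j\cdot)]\|_1\lesssim2^{-|l-j|}$. Hence
$$\|\phi_k\|_{X_*}\lesssim k^{1/\rho-1}\to0.$$

**Step 2: the background.** The linear map $M_0\mapsto W_0(0)$ takes $C_c^\infty$ onto $\mathbb R^{2d}$. The set $\{H_V\ne0\}$ is dense because $H$ is a polynomial. After an arbitrarily small change of $\bar M_0$, we may therefore assume $H_V(\bar W_0(0))\ne0$. Choose $\mathbf e\in\mathbb R^d$ with $H_V(\bar W_0(0))\cdot\mathbf e=-1$.

Let $(\bar\zeta,\bar\mu)$ solve (L) in $Y_*\times X_*$ with data $(0,\bar M_0)$. It is smooth by Lemma 3. Define $z=(z_1,z_2)\in\mathbb R\times\mathbb R^d$ and $\gamma$ by
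$$\dot z=\mathcal A(\bar w(t,0))z,\qquad z(0)=(0,\mathbf e),\qquad \gamma(t)=-\frac{z_1(t)}{\bar J(t,0)}.$$
Then $\gamma(0)=0$ and $\gamma'(0)=1$. Fix $T\in(0,\varepsilon)$ so small that on $[0,T]$ the background exists, $\bar J\ge\frac12$ and $\gamma'\ge\frac12$, and such that
$$\bar\mu(T,0)+z_2(T)/\gamma(T)\ne0. \tag{12}$$
The last condition holds for small $T$ because $|z_2(T)|/\gamma(T)\to\infty$ as $T\to0$.

**Step 3: solving backward from a collapsed state.** Let $\psi_k(\xi)=\int_0^\xi\bar J(T)\phi_k$. Prescribe
$$\zeta_k(T)=\bar\zeta(T)-\chi\psi_k,\qquad \mu_k(T)=\bar\mu(T)+\phi_k\,z_2(T)/\gamma(T).$$
Then
$$J_k(T)=\bar J(T)(1-\phi_k)-\chi'\psi_k. \tag{13}$$
We have $\|\psi_k\|_\infty\to0$, and $\psi_k$ is constant on each of $(-\infty,-1]$ and $[1,\infty)$. Together with Step 1, this shows that $(\zeta_k,\mu_k)(T)\to(\bar\zeta,\bar\mu)(T)$ in $Y_*\times X_*$.

For large $k$, the backward solutions of (L) therefore exist on $[0,T]$ and converge to the background in $C([0,T];Y_*\times X_*)$. In particular $w_k\to\bar w$ in $C([0,T];Y_*)$, and hence uniformly. By Lemma 3 these solutions are smooth, and $\mu_k$ has compact support.

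**Step 4: there is no earlier collapse.** Put $E_k=Z_k-\bar Z-\phi_kz/\gamma(T)$. By (9),
$$\partial_tE_k=\mathcal A(w_k)E_k+\big(\mathcal A(w_k)-\mathcal A(\bar w)\big)\bar Z+\phi_k\big(\mathcal A(w_k)-\mathcal A(\bar w(t,0))\big)\frac z{\gamma(T)}.$$
The last two terms tend to zero uniformly, since the support of $\phi_k$ shrinks to $0$. By (13), so does $E_k(T)$. Gronwall's inequality shows that $E_k$ and $\partial_tE_k$ tend to zero uniformly on $[0,T]\times\mathbb R$. Hence, uniformly,
$$\frac{J_k}{\bar J}=1-\phi_k\frac{\gamma(t)}{\gamma(T)}+o(1),\qquad \partial_t\frac{J_k}{\bar J}=-\phi_k\frac{\gamma'(t)}{\gamma(T)}+o(1). \tag{14}$$

Let $k$ be large. Where $\phi_k\le\frac12$, we get $J_k/\bar J\ge\frac14$. Where $\phi_k>\frac12$, the ratio is strictly decreasing in $t$, and by (13) its value at $T$ is exactly $1-\phi_k\ge0$. Thus $J_k$ has a positive lower bound on $[0,T']\times\mathbb R$ for each $T'<T$, and $J_k(T)$ vanishes precisely on $I_k$.

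Lemma 4 now gives a smooth solution $M_k$ on $[0,T)$ with $M_k(0)\in C_c^\infty$.

**Step 5: the initial data converge.** We know that $\zeta_k(0)\to0$ and $w_k(0)\to\bar W_0$ in $Y_*$. By (14), $\partial_\xi\zeta_k(0)\to0$ uniformly. The $Z_k$ are uniformly bounded, so $\partial_\xi w_k(0)$ is uniformly bounded by (8).

Lemma 2 with $\theta=1$ gives $w_k(0)\circ y_k(0)^{-1}\to\bar W_0$ in $Y_*$. Hence $M_k(0)\to\bar M_0$ in $X_*$, and so in $X$.

**Step 6: an atom forms.** For a Schwartz function $\varphi$,
$$\int M_k(t)\varphi\,dx=\int\mu_k(t)\,\varphi(y_k(t))\,d\xi.$$
As $t\uparrow T$, $M_k(t)$ therefore converges to the push-forward of $\mu_k(T)\,d\xi$ under $y_k(T)$. The interval $I_k$ is a full fibre of $y_k(T)$. So the limit has an atom of mass $\int_{I_k}\mu_k(T)\,d\xi$, which is nonzero for large $k$ by (12).

Consequently $T^*=T$. If $\delta\notin X$, observation (A) and the Fatou property force $\|M_k(t)\|_X\to\infty$ as $t\uparrow T$. ∎

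## 6. Proof of Theorem 3

Suppose the theorem fails for some $\varepsilon$, which we may take in $(0,1)$. That is,
$$M_0\in C_c^\infty,\ \|M_0\|_X<\varepsilon\quad\Longrightarrow\quad\|M(t)\|_X\le1/\varepsilon\ \text{ for all }t<\min(\varepsilon,T^*). \tag{15}$$
In this section we use (L) only in $W^{1,\infty}\times L^\infty$, so $H(0)$ is arbitrary.

### 6.1. Removing $H$

The subspace on which only the first components of $m$ and $n$ are nonzero is invariant under (L). We work in this subspace and regard $m,n,a,b$ as scalars. With $\kappa=2(N+1)^{-2}$, system (1) becomes
$$m_t=(Hm)_x+(H+\kappa ab)m,\qquad n_t=(Hn)_x-(H+\kappa ab)n.$$

Set $P=e^y\,a\circ y$ and $Q=e^{-y}\,b\circ y$. Writing $\mu=(\mu^m,\mu^n)$, we have $P_\xi=e^y\mu^m$ and $Q_\xi=-e^{-y}\mu^n$. Since $y_t=-H$, the function $H$ cancels:
$$P_{\xi t}=\kappa PQP_\xi,\qquad Q_{\xi t}=-\kappa PQQ_\xi.$$
If $M_0$ is supported in $I=[-2,1]$, then $P(t,-2)=Q(t,1)=0$. Hence on $I$,
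$$P_t=\kappa\int_{-2}^\xi PQP_\xi,\qquad Q_t=\kappa\int_\xi^1PQQ_\xi. \tag{G}$$

This is a locally Lipschitz ordinary differential equation in $W^{1,1}(I)^2$. Its solutions satisfy
$$P_\xi=P_0'e^{\Theta},\qquad Q_\xi=Q_0'e^{-\Theta},\qquad\Theta=\kappa\int_0^tPQ\,dt'. \tag{16}$$
They therefore continue as long as $P$ and $Q$ stay bounded.

System (G) is also invariant under reparametrization. If $\psi:I\to I$ is absolutely continuous, nondecreasing and onto, then $(P\circ\psi,Q\circ\psi)$ is again a solution.

Fix a smooth function $\omega$ with $0\le\omega\le1$, equal to $0$ on $(-\infty,-\frac32]$ and to $1$ on $[-1,\infty)$. For $f,g\in C_c^\infty(0,1)$ we use the data
$$P_0=\beta\omega+f,\qquad Q_0=g,\qquad\text{that is,}\qquad m_0=e^{-x}P_0',\quad n_0=-e^xQ_0'. \tag{17}$$
Fix $\beta>0$ so small that $\|f\|_Y,\|g\|_Y\le\beta$ implies $\|M_0\|_X<\varepsilon$. Call such a pair $(f,g)$ *small*.

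**Lemma 5.** Assume (15). Let $(f,g)$ be small and let $T<\varepsilon$. Suppose that the solution of (G) with data (17) exists on $[0,T]$ and satisfies $|P|,|Q|\le L$. Then $T^*>T$, and on $[0,T]\times I$,
$$|y|\le C_0,\qquad |P(t,1)|\le C_0,\qquad C_L^{-1}\le J\le C_L.$$
Here $C_0$ depends only on $\varepsilon,H,X$, while $C_L$ may also depend on $L$.

*Proof.* Let $t\le T$ and $t<T^*$. For $x\ge y(t,1)$ we have $M=0$, and so
$$U(t,x)=U(t,y(t,1))\,e^{y(t,1)-x}.$$
Pair $U$ with $\varphi(\cdot-y(t,1))$, where $\varphi\in C_c^\infty(0,1)$ is a fixed nonnegative bump. By translation invariance of the norm and (15),
$$|U(t,y(t,1))|\lesssim\|M(t)\|_X\le1/\varepsilon.$$
The same bound holds at $y(t,-2)$.

Since $H$ depends only on $U$, these two characteristics have bounded speed. By monotonicity, $y$ is bounded on $I$. The identity $P(t,1)=2e^{y(t,1)}u(t,y(t,1))$ then bounds $P(t,1)$. Neither bound involves $L$.

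On $y(t,I)$, the functions $a$ and $b$ are bounded by $e^{C_0}L$. Outside this interval they vanish or decay exponentially. Since $u=\Lambda_-a$, $u_x=u-a$, $v=\Lambda_+b$ and $v_x=b-v$, we obtain $\|W\|_\infty\le C_L$. Thus $K(W)$ and $\partial_xH=H_U\cdot V$ are bounded. Criterion (3) gives $T^*>T$, and the bounds on $J$ follow. ∎

### 6.2. Fast loops

Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Given positive numbers $c_1,\dots,c_k$, put
$$F(x)=\sum_{j=1}^kc_j2^{-j/2}\sin(2^jx),\qquad G(x)=\sum_{j=1}^kc_j2^{-j/2}\cos(2^jx).$$
The mean value of $F'G$ is $\Omega=\frac12\sum_jc_j^2$. For $\lambda\ge1$ let
$$f=\lambda^{-1/2}\chi\,F(\lambda\,\cdot),\qquad g=\lambda^{-1/2}\chi\,G(\lambda\,\cdot). \tag{18}$$

**Lemma 6.** Fix $c_1,\dots,c_k$ and $T\le1$. For large $\lambda$, the solution of (G) with data (17), (18) exists on $[0,T]$, and
$$\liminf_{\lambda\to\infty}P(T,1)\ge\beta(1+\kappa\Omega T).$$

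*Proof.* Put $\eta=\lambda^{-1/2}$, so that $|f|,|g|\le C\eta$ and $|f'|,|g'|\le C/\eta$. Write $P=f+\tilde P$ and $Q=g+\tilde Q$. Consider an initial time interval on which
$$|P|\le L_1,\qquad|\tilde Q|\le L_2\eta. \tag{19}$$
Constants in $O(\cdot)$ may depend on $L_1,L_2$. Constants called $C$ or $C_1$ do not.

By (16), $\Theta=O(\eta)$, and hence $\tilde P_\xi=O(1)$ and $\tilde Q_\xi=O(1)$. Integrating by parts in (G) gives
$$\tilde Q_t=-\frac\kappa2PQ^2-\frac\kappa2\int_\xi^1Q^2P_\xi=-\frac\kappa2\int_\xi^1(g^2+2g\tilde Q+\tilde Q^2)f'+O(\eta^2).$$
A further integration by parts shows that $\int_\xi^1\tilde Q^2f'=O(\eta^2)$. Therefore
$$\|\tilde Q_t\|_\infty\le C(\eta+\|\tilde Q\|_\infty)+O(\eta^2).$$
Since $\tilde Q(0)=0$, Gronwall's inequality gives $\|\tilde Q\|_\infty\le C_1\eta+O(\eta^2)$. Choose $L_2=2C_1$.

For small $\eta$ we now have $|QP_\xi|\le C_2$, with $C_2$ independent of $L_1$. The first equation in (G) gives $\|P\|_\infty\le(\beta+1)e^{3\kappa C_2}$. Choose $L_1$ to be twice this number. For small $\eta$, both inequalities in (19) are strictly improved. By continuity, the solution exists and satisfies (19) on all of $[0,T]$.

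It follows that
$$\tilde P_t=\kappa\int_{-2}^\xi\tilde P\,(g+\tilde Q)f'+O(\eta).$$
Since $(\tilde P\tilde Q)_\xi=O(1)$ and $f=O(\eta)$, integration by parts gives $\int_{-2}^\xi\tilde P\tilde Qf'=O(\eta)$.

Next, $gf'=\chi^2\,(F'G)(\lambda\,\cdot)+O(\eta^2)$. So $gf'-\Omega\chi^2$ has a primitive of size $O(\eta^2)$. One more integration by parts yields
$$\tilde P_t=\mathcal V\tilde P+O(\eta),\qquad(\mathcal Vh)(\xi)=\kappa\Omega\int_{-2}^\xi\chi^2h.$$
The operator $\mathcal V$ is bounded on $C(I)$ and preserves nonnegativity. Hence
$$\tilde P(T)=e^{T\mathcal V}(\beta\omega)+O(\eta)\ge\beta(\omega+T\mathcal V\omega)+O(\eta).$$
Evaluating at $\xi=1$ proves the lemma. ∎

### 6.3. The contradiction

The following three cases cover the complement of $\mathcal I_0$.

**Case 1: $s<-\frac12$, or $s=-\frac12$ and $r>2$.** Then $B^{1/2}_{p,\rho}\subset Y$ for some $\rho>2$. Take $\lambda=2^i$. By Bernstein's inequality, the $j$-th summand $f_j$ of $f$ in (18) satisfies
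$$2^{l/2}\|\Delta_lf_j\|_p\lesssim c_j2^{-|l-i-j|/2}.$$
The same holds for $g$. Thus $\|f\|_Y+\|g\|_Y\lesssim\|(c_j)\|_{\ell^\rho}$, uniformly in $i$ and $k$.

Take $c_j=c\,j^{-1/2}$, with $c>0$ so small that $(f,g)$ is small for all $i$ and $k$. Let $T=\varepsilon/2$. Since $\Omega\to\infty$ as $k\to\infty$, we can fix $k$ with $\beta\kappa\Omega T>C_0$. For large $\lambda$, Lemma 6 gives $P(T,1)>C_0$. This contradicts Lemma 5.

**Case 2: $s<\frac1p-1$, or $s=\frac1p-1$ and $r=\infty$.** Then $B^1_{1,\infty}\subset Y$. Let $T=\varepsilon/2$, and fix the $c_j$ so that $\beta\kappa\Omega T>C_0$. Taking $\lambda$ large in Lemma 6, we obtain $f,g$ with arbitrarily small supremum norms and with $P(T,1)>C_0$.

For $0<\tau<1$, reparametrize by the map $\psi$ that is the identity on $[-2,0]$ and equals $\xi^\tau$ on $[0,1]$. This leaves $\omega$ and $P(T,1)$ unchanged. It replaces $f$ by $f_\tau(\xi)=f(\xi^\tau)\in C_c^\infty(0,1)$, which satisfies
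$$|f_\tau|\le\|f\|_\infty,\qquad|f_\tau''(\xi)|\le C_f\,\tau\,\xi^{-2}.$$
Use the first bound on $|\xi|\le2h$ and the second elsewhere. For every $h>0$ this gives
$$\|f_\tau(\cdot+h)-2f_\tau+f_\tau(\cdot-h)\|_1\lesssim h\,(\|f\|_\infty+C_f\tau).$$
By the second-difference characterization of $B^1_{1,\infty}$, we get $\|f_\tau\|_Y\lesssim\|f\|_\infty+C_f\tau$. The same holds for $g_\tau$.

Choosing first $\lambda$ large and then $\tau$ small makes $(f_\tau,g_\tau)$ small. This again contradicts Lemma 5.

**Case 3: $s=\frac1p-1$ and $r<\infty$.** Then $B^1_{1,1}\subset Y$ and $\delta\notin X$. Take a nonzero $f\in C_c^\infty(0,1)$ and let $g=f'$. For $0<\tau\le1$ put $f_\tau=f(\cdot/\tau)$ and $g_\tau=g(\cdot/\tau)$. The interpolation inequality $\|h\|_{B^1_{1,1}}\lesssim\|h\|_1^{1/2}\|h\|_{W^{2,1}}^{1/2}$ gives
$$\|f_\tau\|_Y+\|g_\tau\|_Y\lesssim\|f\|_{W^{3,1}}.$$
Choose $f$ so small that $|f|<\beta$ and all the pairs $(f_\tau,g_\tau)$ are small.

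Let $(P,Q)$ solve (G) for the pair $(f,g)$, and set $D(t)=P(t,1)-P(t,0)$. Then
$$D(0)=0,\qquad D'(0)=\kappa\int_0^1(\beta+f)(f')^2>0.$$
Fix $T<\varepsilon$ in the interval of existence with $D(T)>0$.

The solution of (G) for $(f_\tau,g_\tau)$ is $(P\circ\psi,Q\circ\psi)$, where $\psi$ is the identity on $[-2,0]$ and equals $\min(\xi/\tau,1)$ on $[0,1]$. So Lemma 5 applies with constants independent of $\tau$. Let $m_\tau$ and $y_\tau$ be the corresponding momentum and flow at time $T$. From $(P\circ\psi)_\xi=e^{y_\tau}(m_\tau\circ y_\tau)\,y_\tau'$ we read off three facts.

- The $m_\tau$ have uniformly bounded supports and are bounded in $L^1$, since $\int e^x|m_\tau|\,dx=\int_I|P_\xi(T)|\,d\xi$.
- The function $m_\tau$ vanishes on $[y_\tau(\tau),\infty)$ and on $[y_\tau(-1),y_\tau(0)]$. The latter interval has length at least $C_L^{-1}$.
- The integral of $e^xm_\tau$ over $[y_\tau(0),y_\tau(\tau)]$ equals $D(T)$. This interval has length at most $C_L\tau$.

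Along a sequence $\tau\to0$, the points $y_\tau(0)$ converge to some $x_0$, and $m_\tau$ converges to a finite measure with an atom of mass $e^{-x_0}D(T)\ne0$ at $x_0$. By (15) and the Fatou property, this measure lies in $X$. This contradicts (A), and completes the proof of Theorem 3. ∎
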